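\documentclass[preprint,eqsecnum,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\mc}{\mu^{c}_{conv}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Rl}{\mathrm{Re}\,}
\newcommand{\Ig}{\mathrm{Im}\,}

\begin{document}
\title{Noise sustained versus self sustained pattern growth:\\
shift and rounding of the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The influence of weak bulk and inlet noise on pattern growth in a
semiinfinite system with through-flow is determined near the border between
convective and absolute instability, where the linear theory of noise
amplification fails. The nonlinear stochastic complex Ginzburg-Landau
equation is solved asymptotically, with rigorous error control, for arbitrary
linear dispersion and nonlinear dispersion $|c_2|\le\sqrt3$. Both noise
sources enter through one number $\Sigma$. The transition to a self sustained
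pattern is shifted into the absolutely unstable regime by $\pi^2/L^2$ and
rounded over an interval of order $L^{-3}$, where $2\pi^2\Sigma e^{2L}=L^3$.
Below the transition the fluctuation spectrum is obtained in closed form. It
differs from the linear spectrum of L\"ucke and Szprynger even where the
amplitude is exponentially small. Within the transition the position and
phase of the front obey a Langevin equation with a logarithmic nonlinearity,
whose stationary distribution is given explicitly.
\end{abstract}
\maketitle

\section{Introduction}\label{I}

A pattern forming system with through-flow can maintain a structure in two
ways \cite{HM}. In the absolutely unstable regime the structure holds its
position against the flow and oscillates coherently. In the convectively
unstable regime it survives only because noise is continually amplified on
its way downstream \cite{Deissler}, and its phase is irregular. This change
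of coherence is how the border between the two regimes shows up in
Taylor-Couette experiments \cite{BAC,TS}.

The analytical theory of the noise sustained state rests on the linearized
complex Ginzburg-Landau equation (CGLE) \cite{LR,SBH,LS}. L\"ucke and
Szprynger (LS) \cite{LS} solved it on the half line with bulk forcing and
arbitrary stationary inlet fluctuations. Their central result is the
frequency spectrum at each downstream position. It contains no saturation,
and it has no continuation past the linear threshold $\mc$ of absolute
instability. Simulations of nonlinear equations, on the other hand, show that
the noisy state persists beyond $\mc$ \cite{NWS,SL}. In particular Szprynger
and L\"ucke \cite{SL} found numerically that the transition is rounded and is
displaced by an amount that grows with the noise. Their analytical estimate
of the growth length is a quasilinear one and applies only below $\mc$. We
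know of no previous derivation of the shift, of its width, or of the
fluctuations in this region.

Two other lines of work are close to ours. Without noise, the front of the
self sustained pattern lies at a distance $\pi/\sqrt{\mu-\mc}$ from the inlet
in suitable units. This was obtained by matching a front to a linear region
\cite{CC,TPK}, and the corresponding statement for triggered fronts was
proved by Goh and Scheel \cite{GS}. We use the same matching idea. Secondly,
a shift $\pi^2/L^2$, a correction $3\ln L$ to the length $L$, and a time
scale $L^3$ are known for Fisher fronts with a cutoff or with particle number
noise \cite{BD,BDMM,BBS}. There the noise vanishes in the unstable state and
the fluctuations consist of rare large events. Additive noise acting on a
complex amplitude leads to different statistics.

In this paper we determine the weak-noise limit of the {\em nonlinear}
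stochastic CGLE on both sides of $\mc$. Let $L$ be the distance of the front
from the inlet. For $(\mu-\mc)L^2<\pi^2$ we show that the LS spectrum is
replaced by
\begin{equation}
C(x,\omega)\simeq\frac{\Sigma}{1+c_1^2}\,e^{2x}
\left|\frac{\sin q(L-x)}{\sin qL}\right|^2,\qquad q=\frac{K_1-K_2}{2}.
\label{main1}
\end{equation}
Here $K_{1,2}(\omega)$ are the spatial eigenvalues and $\Sigma$ is an
explicit combination of bulk and inlet noise. At
$\mu-\mc=\pi^2/L^2+2\pi^2\lambda/L^3$ the whole growth region is governed by
one complex variable $a$ with
\begin{equation}
da=(1+ic_1)\left(\lambda+\beta-\ln|a|\right)a\,d\tau+dB,
\qquad \tau=2\pi^2t/L^3 .
\label{main2}
\end{equation}
The front lies at $L-\ln|a|$ and has phase $\arg a$. The constant $\beta$ is
a property of the deterministic front, and $B$ is a complex Wiener process.
Theorems~\ref{T1} and \ref{T2} give the precise statements. We prove them by
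constructing an approximate solution and bounding its error, as is customary
for stochastic amplitude equations \cite{BH}. The main difficulty is that the
error has to be controlled over times $L^3$ while the front wanders.

Section~\ref{II} specifies the system and recalls the linear result. In
Sec.~\ref{III} we construct the approximate solution and derive an inequality
for its error. The correlation functions follow in Sec.~\ref{IV}.
Section~\ref{V} discusses the transition and the roles of inlet and bulk
noise, and Sec.~\ref{VI} concludes. Four appendices contain the estimates for
the front, the Green functions, the residual, and the slow amplitude.

\section{System}\label{II}

\subsection{Amplitude equation}\label{IIA}

We consider a forwards bifurcation described for $x>0$ by
\begin{equation}
\tau_0(\partial_t+v\partial_x)A=
\left[(1+ic_0)\mu+b\,\xi_0^2\partial_x^2\right]A-\gamma_0\,g|A|^2A+f ,
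\label{GLE}
\end{equation}
with $b=1+ic_1$, $g=1+ic_2$ and $v,\gamma_0>0$. The threshold of absolute
instability is $\mc=\tau_0^2v^2/(4|b|^2\xi_0^2)$, and the maximal spatial
growth rate there is $\kappa=\tau_0v/(2|b|^2\xi_0^2)$. We measure $x$, $t$,
$\mu$ and $A$ in units of $1/\kappa$, $\tau_0/(\kappa\xi_0)^2$,
$(\kappa\xi_0)^2$ and $\kappa\xi_0/\sqrt{\gamma_0}$. Then
$\tau_0=\xi_0=\gamma_0=1$, $v=2|b|^2$ and $\mc=|b|^2$. We write
\begin{equation}
\eta=\mu-\mc,\qquad \omega_0=-(c_0+c_1)\mc,\qquad
\omega_*=\omega_0+(c_1-c_0)\eta .
\end{equation}

The coefficients $c_0$ and $c_1$ are arbitrary, and we assume
$|c_2|\le\sqrt3$. This covers the Taylor-Couette and Rayleigh-B\'enard
systems with weak through-flow, where all $c_i$ are small. It is the known
condition for the cubic term to be monotone \cite{OY}. Indeed, with
$d=u_1-u_2$ and $m_1+im_2=(u_1+u_2)d^*/2$,
\begin{equation}
\Rl\!\left[g\left(|u_1|^2u_1-|u_2|^2u_2\right)d^*\right]
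=\tfrac14|d|^4+3m_1^2-2c_2m_1m_2+m_2^2\ \ge\ \tfrac14|d|^4 .
\label{mono}
\end{equation}

\subsection{Stochastic forcing}\label{IIB}

The bulk force is Gaussian with zero mean, $\langle ff\rangle=0$, and
$\langle f(x,t)f^*(x',t')\rangle=F\delta(x-x')\delta(t-t')$, where
$F=\varepsilon^2F_0$. The inlet amplitude is independent of $f$ and has the
form
\begin{equation}
A(0,t)=\varepsilon\int_0^\infty j(t')\cdot d\mathcal B_{in}(t-t'),\qquad
\int_0^\infty\left[(1+t')|j|+|j|^2\right]dt'<\infty .
\label{inlet}
\end{equation}
Here $\mathcal B_{in}$ is a finite or infinite vector of independent standard
complex Wiener processes. The spectrum of (\ref{inlet}) is called
$D(\omega)$. The subcritical upstream section of LS, with driving
$\underline\mu<0$, is the case $|j|\propto t'^{-1/4}e^{\underline\mu t'}$.
Weak noise means $\varepsilon\to0$ at fixed $F_0$ and $j$. Either source may
be absent, provided that
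\begin{equation}
\Sigma=|b|^2D(\omega_0)+F/4>0 .
\label{Sigma}
\end{equation}

The initial state is independent of the future noise, and
$\int e^{-2x}|A(x,0)|^2dx$ has finite moments. Any bounded initial profile
qualifies. By $\av{\cdot}$ we denote the average over the noise and over a
time chosen uniformly in $[0,t_{av}]$. The limit $t_{av}\to\infty$ is taken
{\em before} $\varepsilon\to0$, and all statements hold for the upper and the
lower limit. In a statistically stationary state this is the ordinary average
$\langle\cdot\rangle$. The correlation function is
$C(x,t)=\av{A(x,t'+t)A^*(x,t')}$, and its spectrum is
$C(x,\omega)=\int dt\,e^{i\omega t}C(x,t)$.

\subsection{Linear spectrum near the threshold}\label{IIC}

The spatial eigenvalues of the linearized equation are
\begin{equation}
K_{1,2}=-ib^*\pm q,\qquad q^2=\eta+i(\omega-\omega_*)/b,\qquad \Ig q\ge0 .
\end{equation}
For $\eta<0$, amplified frequencies and large $x$, LS found
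\begin{equation}
C_{lin}(x,\omega)\simeq\left[D(\omega)-\frac{F}{2|b|^2|K_1^*-K_2|^2}
\left(\frac1{\Ig K_1}+\frac1{\Ig K_2}\right)\right]e^{-2\Ig K_1x}.
\label{LS}
\end{equation}
For $\eta\to0$ and $\omega\to\omega_0$ the bracket tends to $\Sigma/|b|^2$,
and the last factor is $e^{2x}|e^{iqx}|^2$. LS exclude the $K_2$ wave because
it would have to come from $x=+\infty$. Near the threshold, however, the two
eigenvalues merge, and a $K_2$ wave produced at the front can travel all the
way back to the inlet.

\section{Nonlinear stochastic CGLE in semiinfinite systems}\label{III}

\subsection{Rescaled amplitude}\label{IIIA}

Let $T_L=L^3/(2\pi^2)$. We treat two cases, with $\theta$ or $\lambda$ fixed:
\begin{subequations}\label{cases}
\begin{eqnarray}
\mbox{(I)}\qquad \Sigma e^{2L}&=&|b|^2L^4,\qquad
\eta=\theta/L^2,\quad\theta<\pi^2;\label{caseI}\\
\mbox{(II)}\qquad \Sigma e^{2L}&=&T_L,\qquad\quad
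\eta=\pi^2/L^2+\lambda/T_L .\label{caseII}
\end{eqnarray}
\end{subequations}
In each case $L$ is the large root, so $L\to\infty$ as $\varepsilon\to0$. We
put $\nu^2=\Sigma e^{2L}$, $y=x-L$ and $y_-=\max(-y,0)$. The letters $C$ and
$c$ without arguments denote positive constants independent of $\varepsilon$
and of time. For a random quantity we write $U\prec r_L$ if
$\langle|U|^m\rangle^{1/m}\le C_m r_L\ln^CL$ for every $m$, uniformly in
time. Such bounds can be multiplied and integrated, by the H\"older and
Minkowski inequalities. The norm and scalar product of square integrable
functions of $x>0$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

The substitution
\begin{equation}
\tilde A=e^{ic_1x+i\omega_*t}A=e^{y}u
\end{equation}
turns (\ref{GLE}) exactly into
\begin{equation}
\partial_tu=b(u''+\eta u)-N(u)+e^{-y}\tilde f,\qquad
N(u)=g\,e^{2y}|u|^2u ,
\label{ueq}
\end{equation}
where $\tilde f=e^{ic_1x+i\omega_*t}f$ has the same statistics as $f$. Thus
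the noise acts near the inlet, and the nonlinearity forms an absorbing wall
near $x=L$.

Both noise sources can be converted into one volume force. Let $\zeta$ be the
stationary solution of (\ref{ueq}), with the same inlet values, when $N(u)$
is replaced by the damping $Mu$, $M=2|b|^2+2$. Then $u=\zeta+p$ with
\begin{equation}
\partial_tp=b(p''+\eta p)-N(p+\zeta)+h,\qquad p(0,t)=0,\qquad h=M\zeta .
\label{peq}
\end{equation}
Appendix~\ref{B} shows that $\zeta\prec\nu e^{-x}$, and that
\begin{equation}
\int_0^\infty x\,h\,dx\quad\mbox{has spectral density }\nu^2[1+o(1)]
\mbox{ at zero frequency.}
\label{zero}
\end{equation}
This is where the combination (\ref{Sigma}) originates. By (\ref{mono}) and
the theory of monotone evolution equations \cite{Lions}, Eq.~(\ref{peq}) has
for almost every realization a unique global solution for which $\|p\|$ is
continuous and $\|p'\|^2+\int e^{2y}|p|^4dx$ is locally integrable in time.
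The energy identity holds in this class. This defines the solution of
(\ref{GLE}).

\subsection{The front as a reflecting wall}\label{IIIB}

Appendix~\ref{A} constructs a solution on the whole line of
\begin{equation}
bW''=N(W),\qquad W=-y+\beta+O(e^{y})\ \ (y\to-\infty),\qquad
W=O(e^{-y})\ \ (y\to+\infty).
\label{W}
\end{equation}
This defines the complex constant $\beta=\beta(c_1,c_2)$. The function
$\Phi=e^yW$ is the envelope of the deterministic front at $\mu=\mc$. Its
shifted and rotated copies are
\begin{equation}
\mathcal F(y;s)=e^y\,s\,W(y+\ln|s|)=\frac{s}{|s|}\,\Phi(y+\ln|s|),\qquad
\mathcal F(y;0)=0 .
\label{F}
\end{equation}
They are bounded and depend continuously on the complex number $s$.

Upstream of such a front $u\approx s(\beta-\ln|s|-y)$. The linear region
therefore sees a wall at the complex position $\ell=L+\beta-\ln|s|$, where
$-s$ is the slope of $u$. Expanding the lowest eigenvalue
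$b(\eta-\pi^2/\ell^2)$ about $\ell=L$ suggests the drift in (\ref{main2}). We
now turn this picture into a proof.

\subsection{Approximate solution}\label{IIIC}

Let $k=\pi/L$ and
\begin{equation}
\phi=k^{-1}\sin kx,\quad \psi=-(x/L)\cos kx\quad(x\le L);\qquad
\phi=0,\quad\psi=1\quad(x>L).
\end{equation}
Then $\|\phi\|^2=T_L$ and
\begin{equation}
\phi''+k^2\phi=\delta(y),\qquad
\psi''+k^2\psi=\phi/T_L-\delta(y)/L+k^2\,1_{y>0}.
\label{phipsi}
\end{equation}

The fast response $z$ is the stationary solution on $0<x<L$ of
\begin{equation}
\partial_tz=b(z''+\eta z)-\Gamma z_1\phi+h\,1_{x<\sqrt L},\qquad
z(0)=z(L)=0,\qquad z_1=(z,\phi)/T_L ,
\label{zeq}
\end{equation}
continued by zero for $x>L$. We take $\Gamma=0$ in case I and $\Gamma=L^{-2}$
in case II, so that every mode decays at a rate of at least $cL^{-2}$. We
denote its slope at the wall by $s_0=-z'(L^-)$. By Appendix~\ref{B}, for
fixed $X_0>0$,
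\begin{equation}
z\prec\nu L,\qquad z_1\prec\nu L^{-2},\qquad
\partial_x^m\partial_t^nz\prec\nu L^{-1-m-2n}\quad(X_0L\le x\le L).
\label{zbounds}
\end{equation}

To avoid the singularity of $\ln|s|$ we put
\begin{equation}
\rho=\ln\max(|s|,1/L),\qquad W_s(y)=sW(y+\rho),\qquad V_s=W_s-s\,y_- .
\end{equation}
Our approximation to $p$ is
\begin{equation}
\bar p=z+\bar a\,\phi+\psi V_s .
\label{ansatz}
\end{equation}
In case I we choose $\bar a=0$ and $s=s_0$. In case II we choose $s=\bar a$,
where
\begin{equation}
\frac{d\bar a}{dt}=\frac{G(\bar a)}{T_L}+\Gamma z_1,\qquad
G(a)=b(\lambda+\beta-\ln|a|)\,a ,
\label{abar}
\end{equation}
is started at some time $t_0$ from a value with bounded moments. The moments
of $\bar a$ then remain bounded (Appendix~\ref{D}).

The residual and its weighted size are
\begin{equation}
R=\partial_t\bar p-b(\bar p''+\eta\bar p)+N(\bar p+\zeta)-h,\qquad
[R]=\int_0^\infty(1+y_-)^\alpha|R|\,dx ,
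\end{equation}
with $\alpha=1/2$ in case I and $\alpha=1$ in case II. A $\delta$ function in
$R$ contributes the modulus of its weight. Appendix~\ref{C} shows that in
both cases
\begin{equation}
[R]\prec L^{-1/2},\qquad
\bar p+\zeta-W_s\prec L^{-1/2}(1+y^2)\quad(y\ge-L/2),\qquad
\|\psi V_s\|\prec L^{1/2}.
\label{res}
\end{equation}

\subsection{Error control}\label{IIID}

For the error $w=p-\bar p$ the energy identity and (\ref{mono}) give
\begin{equation}
\frac12\frac d{dt}\|w\|^2\le\eta\|w\|^2-\|w'\|^2
-\frac14\int e^{2y}|w|^4dx+|(R,w)| .
\label{energy}
\end{equation}
The quartic term acts on the error as a wall, regardless of where the actual
front is. To exploit this we fix $\ell=L+r$ with $|r|\le\ln L$ and use the
localization formula of Schr\"odinger operator theory \cite{CFKS}. Let
$\chi_1$ equal $1$ for $x\le\ell-1$, $\cos[\pi(x-\ell+1)/2]$ for
$\ell-1\le x\le\ell$, and $0$ beyond. Let $\chi_2=(1-\chi_1^2)^{1/2}$ and
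$w_i=\chi_iw$. Then $|w|^2=|w_1|^2+|w_2|^2$ and
\begin{equation}
\|w'\|^2=\|w_1'\|^2+\|w_2'\|^2-\frac{\pi^2}4\int_{\ell-1}^\ell|w|^2dx .
\end{equation}
Write $w_1=w_0\phi_\ell+w_\perp$, where $\phi_\ell$ is $\phi$ with $L$
replaced by $\ell$, $w_0$ is a number, and $w_\perp$ contains the higher sine
modes of $(0,\ell)$. The sine series gives
$\|w_1'\|^2-(\pi/\ell)^2\|w_1\|^2\ge\frac34\|w_\perp'\|^2$. For $x>\ell-1$ we
use $\frac14e^{2y}|w|^4\ge5|w|^2-25e^{-2y}$. Since
$5>\pi^2/4+1+(\pi/\ell)^2$, inequality (\ref{energy}) becomes
\begin{equation}
\frac12\frac d{dt}\|w\|^2+\frac34\mathcal E_r\le
\left(\eta-\frac{\pi^2}{\ell^2}\right)\|w\|^2+Ce^{-2r}+|(R,w)| ,
\label{wall}
\end{equation}
where $\mathcal E_r=\|w_\perp'\|^2+\|w_2'\|^2+\|w_2\|^2$. This holds for all
admissible $r$ simultaneously.

The same decomposition bounds $w$ pointwise. One has
$|w_2|^2\le\mathcal E_r$ and, for $x<\ell$,
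$|w_\perp|^2\le(\ell-x)\mathcal E_r$ and
$|w_0\phi_\ell|^2\le C(\ell-x)^2L^{-3}\|w\|^2$. With
$\mathcal G_r=\mathcal E_r+L^{-1-2\alpha}\|w\|^2$ it follows that
\begin{equation}
|w(x)|\le C(1+|r|)^\alpha(1+y_-)^\alpha\,\mathcal G_r^{1/2},\qquad
|(R,w)|\le C(1+|r|)^\alpha\,[R]\,\mathcal G_r^{1/2}.
\label{point}
\end{equation}
Finally $\|w-w_1\|\le\|w_2\|$, $\|w_\perp\|\le\ell\|w_\perp'\|$ and
$|\phi_\ell-\phi|\le2|r|$. Hence for bounded $r$
\begin{equation}
\|w-w_0\phi\|^2\le CL^2\mathcal G_r .
\label{perp}
\end{equation}

\section{Correlation functions}\label{IV}

\subsection{Below the shifted threshold}\label{IVA}

\begin{theorem}\label{T1}
Assume (\ref{caseI}) and let $Q^2=\theta+i\Omega/b$. As $\varepsilon\to0$:

(a) For $x=XL$ and $t=L^2\tau$, with $0<X<1$ and $\tau$ fixed,
\begin{equation}
\frac{|b|^2L^2}{\Sigma}\,e^{-2x+i\omega_*t}\,C(x,t)\to
\int_{-\infty}^\infty\frac{d\Omega}{2\pi}\,e^{-i\Omega\tau}
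\left|\frac{\sin Q(1-X)}{\sin Q}\right|^2 .
\label{CI}
\end{equation}

(b) There is a stationary, circular Gaussian process $S(t)$ such that for
each fixed $y$
\begin{equation}
\av{|\tilde A(L+y,t)-\mathcal F(y;S(t))|^2}=O(L^{-1}\ln^CL).
\end{equation}
The covariance of $S(L^2\tau)$ converges to the one with spectrum
$|Q/\sin Q|^2$.
\end{theorem}

{\em Proof.} Take $r=\ln L$. Since $\theta<\pi^2$, we have
$\pi^2/\ell^2-\eta\ge cL^{-2}$. Equations (\ref{wall}) and (\ref{point}) and
Young's inequality give
\begin{equation}
\frac d{dt}\|w\|^2+c\,\mathcal G_r\le CL^{-2}+C\,[R]^2\ln L .
\end{equation}
In the long-time average the initial value drops out. By (\ref{res}) and
(\ref{point}),
\begin{equation}
\av{|w(x)|^2}\le C(1+y_-)L^{-1}\ln^CL .
\label{errI}
\end{equation}
Put $S=s_0$. The approximation in (b) follows from (\ref{errI}), (\ref{res})
and (\ref{reg}). At $x=XL$ the terms $\zeta$, $\psi V_s$ and $w$ have root
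mean square $O(\ln^CL)$, so $u/L$ and $z/L$ have the same limiting
correlation function.

It remains to compute the spectrum of $z$. Let $\omega=\Omega/L^2$ be the
frequency in the rotating frame, so that $q=Q/L$. For $x>\sqrt L$,
Eq.~(\ref{zeq}) is solved by
\begin{equation}
z(x,\omega)=\frac{\sin q(L-x)}{b\sin qL}\int_0^{\sqrt L}
\frac{\sin qx'}{q}\,h(x',\omega)\,dx' .
\end{equation}
For fixed $\Omega$ the integral has spectral density $\nu^2[1+o(1)]$, by
(\ref{zero}) and (\ref{J}). Since $\nu^2=|b|^2L^4$, the spectra of $z(XL)/L$
and of $s_0$ with respect to the time $\tau$ tend to
$|\sin Q(1-X)/\sin Q|^2$ and $|Q/\sin Q|^2$. They are bounded by
$C/(1+\Omega^2)$ (Appendix~\ref{B}), so the covariances converge. As
$|b|^2L^2e^{-2L}/\Sigma=L^{-2}$, this is (\ref{CI}). $\Box$

Equation (\ref{CI}) is the precise meaning of (\ref{main1}). When $\Ig q$ is
large compared with $1/(L-x)$, the ratio of sines reduces to $e^{iqx}$ and
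one recovers (\ref{LS}). Otherwise the reflected $K_2$ wave matters, although
$A(XL)$ is exponentially small. At $\mu=\mc$, for example, the linear
spectrum has a square root cusp at its center. The true spectrum is smooth
there and is lower by the factor $(1-x/L)^2$. For $0<\theta<\pi^2$ the linear
problem is absolutely unstable, yet the growth region still carries Gaussian
noise with correlation time of order $L^2$.

\subsection{At the shifted threshold}\label{IVB}

\begin{theorem}\label{T2}
Assume (\ref{caseII}). There is a complex process $S(t)$ with the following
properties as $\varepsilon\to0$.

(a) For each fixed $y$, and for $x=XL$ with $0<X<1$ fixed,
\begin{equation}
\av{|\tilde A(L+y,t)-\mathcal F(y;S(t))|^2}\to0,\qquad
L^{-2}\av{|u(x,t)-S(t)\phi(x)|^2}\to0 .
\end{equation}

(b) Under $\av{\cdot}$, the finite-dimensional distributions and moments of
$\tau\mapsto S(t+T_L\tau)$ converge to those of the unique stationary
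solution $a(\tau)$ of (\ref{main2}), where $\langle|B(\tau)|^2\rangle=\tau$.

(c) The phase of $a$ is uniformly distributed, and $I=|a|^2$ has the density
\begin{equation}
P(I)\propto\exp\left[-I\left(\ln I-2\Lambda-1\right)\right],\qquad
\Lambda=\lambda+\Rl(b\beta).
\label{P}
\end{equation}
\end{theorem}

{\em Proof.} Define $S=(p-z,\phi)/T_L$, so that $S\phi$ is the orthogonal
projection of $p-z$ onto $\phi$.

{\em Step 1: the solution stays near the slow mode.} Start (\ref{abar}) from
$\bar a(0)=0$ and take $r=-|\lambda|-1$. By convexity
$\pi^2/\ell^2\ge\pi^2/L^2-r/T_L$, so $\pi^2/\ell^2-\eta\ge1/T_L$. Then
(\ref{wall}) and (\ref{point}) give
\begin{equation}
\frac d{dt}\|w\|^2+c\,\mathcal G_r\le C(1+[R]^2).
\end{equation}
Since $\mathcal G_r\ge L^{-3}\|w\|^2$, Gronwall's inequality bounds each
moment of $L^{-3}\|w\|^2$ after a transient. The same then holds for $S$ and
for $L^{-3}\|p-z\|^2$. Transients do not contribute to $\av{\cdot}$.
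Averaging also gives $\av{\mathcal G_r}\le C$. From (\ref{perp}) and
(\ref{res}) we conclude that
\begin{equation}
\av{\|p-z-S\phi\|^2}\le CL^2 .
\label{slow}
\end{equation}

{\em Step 2: tracking over times of order $T_L$.} At a time $t_0$ after the
transient, restart (\ref{abar}) from $\bar a(t_0)=S(t_0)$. From now on $w$ is
the error of this new approximation. Put $t=t_0+T_L\tau$ and
\begin{equation}
Z(\tau)=L^{-3}\langle\|w\|^2\rangle+L^{-1/2}.
\end{equation}
By Step 1, $Z(0)$ is bounded, and by (\ref{slow}) its average over $t_0$ is
$O(L^{-1/2})$. For $0\le r\le\ln L$ we have
$\eta-\pi^2/\ell^2\le(\lambda+r)/T_L$. Thus (\ref{wall}), (\ref{point}) and
(\ref{res}) yield
\begin{equation}
\frac{dZ}{d\tau}+c\langle\mathcal G_r\rangle\le C(1+r)Z+Ce^{-2r}.
\label{Z}
\end{equation}
We now let the comparison wall move with the size of the error by choosing
$r=\frac12\ln_+(1/Z)$, where $\ln_+=\max(\ln,0)$. This is admissible because
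$Z\ge L^{-1/2}$. The result is
\begin{equation}
dZ/d\tau\le CZ\left[1+\ln_+(1/Z)\right].
\end{equation}
While $Z<1$, the quantity $1+\ln(1/Z)$ therefore decays no faster than
$e^{-C\tau}$. Above 1, $Z$ grows at most exponentially. On any fixed interval
$0\le\tau\le\tau_1$ we obtain $Z\le C_1Z(0)^\vartheta$ with
$\vartheta=e^{-C\tau_1}$. By Jensen's inequality the average of $\sup Z$ over
$t_0$ tends to zero. Because
$|S-\bar a|\le(\|w\|+\|\psi V_s\|)/\sqrt{T_L}$, we also have
\begin{equation}
\av{|S(t_0+T_L\tau)-\bar a(t_0+T_L\tau)|^2}\to0 .
\label{track}
\end{equation}

{\em Step 3: the profile.} Integrate (\ref{Z}) at fixed $r$ and use
(\ref{point}):
\begin{equation}
\int_0^1\langle|w(x)|^2\rangle\,d\tau\le
C(1+r)^2(1+y_-)^2\left[(1+r)\sup Z+e^{-2r}\right].
\end{equation}
Average over $t_0$, let $\varepsilon\to0$, and then let $r\to\infty$. The
left side, divided by $(1+y_-)^2$, tends to zero. At fixed $y$, (\ref{res})
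and (\ref{reg}) now show that $\tilde A-\mathcal F(y;\bar a)\to0$ in mean
square. Since $\mathcal F$ is bounded and continuous, (\ref{track}) lets us
replace $\bar a$ by $S$. At $x=XL$ we have
$u-S\phi=\zeta+z+\psi V_s+(\bar a-S)\phi+w$. Here $z\prec L^{1/2}$, and every
term is $o(L)$ in root mean square. Averaging over $t_0$ and $0\le\tau\le1$
reproduces $\av{\cdot}$, which proves (a).

{\em Step 4: the limiting process.} In the time $\tau$, Eq.~(\ref{abar})
reads
\begin{equation}
\bar a(\tau)=S(t_0)+\int_0^\tau G(\bar a)\,d\tau'+\Xi(\tau),\qquad
\Xi(\tau)=\int_{t_0}^{t_0+T_L\tau}\Gamma z_1\,dt .
\label{int}
\end{equation}
Appendix~\ref{D} shows that $\Xi-B\to0$ uniformly on $[0,\tau_1]$ in
probability, where $B$ is a standard complex Wiener process built from the
noise after $t_0$. It is therefore independent of $S(t_0)$. The appendix also
shows that the solution of (\ref{int}) depends continuously on
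$(S(t_0),\Xi)$.

By Step 1 the averaged laws of $S(t_0)$ are tight. Consider a subsequence
along which they converge to a law $\varpi$. By (\ref{track}), the
finite-dimensional distributions of $S(t_0+T_L\tau)$ converge to those of
(\ref{main2}) started from $\varpi$. The long-time average is unchanged by a
shift of $t_0$, so $\varpi$ is invariant for (\ref{main2}). By Girsanov's
theorem the transition laws of (\ref{main2}) are all equivalent to Lebesgue
measure. Doob's theorem \cite{DZ} states that such a process has at most one
invariant law. Hence the whole family converges, and the moment bounds of
Step 1 give convergence of moments. This proves (b).

By uniqueness $\varpi$ is rotation invariant. The modulus $|a|$ is a
one-dimensional diffusion with drift $(\Lambda-\ln|a|)|a|+1/(4|a|)$ and
variance $1/2$ per unit time. Its stationary density is proportional to
$|a|\exp[-|a|^2(2\ln|a|-2\Lambda-1)]$, which is (\ref{P}). $\Box$

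In particular, for $t=T_L\tau$ the correlation function is
\begin{subequations}\label{CII}
\begin{eqnarray}
e^{i\omega_*t}\,C(x,t)&=&\frac{2\Sigma}{L}\,e^{2x}\sin^2\!\frac{\pi x}{L}\,
\left[\langle a(\tau)a^*(0)\rangle+o(1)\right]\qquad(x=XL),\\
e^{i\omega_*t}\,C(L+y,t)&=&
\langle\mathcal F(y;a(\tau))\,\mathcal F^*(y;a(0))\rangle+o(1).
\end{eqnarray}
\end{subequations}
The second line includes the saturated part of the front.

\section{Inlet and bulk generated fluctuations at the transition}\label{V}

\subsection{Position and width of the transition}

By Theorem~\ref{T2} the front lies at $x_f=L-\frac12\ln I$. For
$\Lambda\to-\infty$, Eq.~(\ref{P}) makes $2|\Lambda|I$ exponentially
distributed, as for the Gaussian amplitude of Theorem~\ref{T1}. The front
position then fluctuates by an amount of order one. For $\Lambda\to+\infty$,
Laplace's method shows that the mean and the variance of $I$ are both
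asymptotic to $e^{2\Lambda}$. The front locks at
\begin{equation}
x_f\simeq L-\Lambda\simeq\pi/\sqrt\eta-\Rl(b\beta),
\end{equation}
with standard deviation $e^{-\Lambda}/2$. The noise has dropped out of this
position, and the deterministic law \cite{CC,TPK,GS} is recovered.

The change from a noise sustained to a self sustained pattern thus takes
place at $\Lambda=O(1)$. With $\mathcal N=\ln(1/\Sigma)$,
Eq.~(\ref{caseII}) places it at
\begin{equation}
\frac{\mu-\mc}{\mc}=\frac{1}{1+c_1^2}\,
\frac{4\pi^2}{(\mathcal N+3\ln\mathcal N)^2}+O(\mathcal N^{-3}).
\label{shift}
\end{equation}
The error term has the same order as the width of the transition.

The growth of coherence can be read off as well. By It\^o's formula the phase
$\Theta=\arg a-c_1\ln|a|$ obeys
\begin{equation}
d\Theta=|b|^2\,\Ig\beta\;d\tau+\Ig(dB/a)-c_1\Rl(dB/a).
\end{equation}
Its instantaneous variance per unit $\tau$ is $(1+c_1^2)/(2I)$. In the time
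$t$ this equals $2\pi^4(1+c_1^2)\,\Sigma\,e^{2x_f}/L^6$. The dispersion $c_1$
plays the role of the linewidth enhancement factor of a laser \cite{Henry}.

\subsection{Inlet versus bulk noise}

Neither (\ref{main2}) nor the scaled spectra depend on the origin of the
noise. The sources enter only through $L$, that is, through $\Sigma$, which
in the original units is
\begin{equation}
\Sigma=\frac{\gamma_0}{\tau_0}\left[(1+c_1^2)D(\omega_0)
+\frac{F}{4\kappa^3\xi_0^4}\right].
\end{equation}
The linear prefactor in (\ref{LS}), taken at the single frequency $\omega_0$,
therefore decides the competition between inlet and bulk also in the
nonlinear problem. For the upstream model of LS with real coefficients, the
inlet term is $1/(m\sqrt{1+m})$ times the bulk term, where
$m=|\underline\mu|/\mc$. Multiplying $\Sigma$ by a constant factor $n$ at
fixed $\mu$ lowers $\Lambda$ by $\frac12\ln n+o(1)$. Tuning the upstream
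section should thus carry a system through the transition without any change
of the downstream driving.

\subsection{Comparison with published simulations}

Reference~\cite{SL} reports the transition at $\Delta=v/(2\sqrt\mu)-1=-0.049$
for real coefficients, $A(0,t)=0$, $\mu=0.05$ and $F=1.25\times10^{-9}$, in
the units of that paper. These values give $\Sigma\approx3\times10^{-8}$, and
(\ref{caseII}) gives $L\approx10.7$. Since $\eta=(1+\Delta)^{-2}-1$, the
point $\lambda=0$ lies at $\Delta\approx-0.04$. The reported value
corresponds to $\lambda\approx1.2$ and so lies in the predicted window. This
is only a consistency check, because $L$ is moderate and we have not
evaluated $\beta$.

\section{Conclusion}\label{VI}

We have extended the theory of bulk and inlet generated pattern growth to the
nonlinear CGLE near the onset of absolute instability. The front reflects the
wave that the linear theory discards. It thereby turns the growth region into
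a resonator whose length is set by the noise. Below the threshold of this
resonator the spectrum is (\ref{main1}). At its threshold, which is given by
(\ref{shift}), a single mode takes over. That mode saturates by shortening
the resonator, which produces the logarithm in (\ref{main2}) and the
distribution (\ref{P}).

The proofs require $|c_2|\le\sqrt3$. They cover the growth region and any
fixed distance behind the front, but not the far downstream pattern. The
limits $\Lambda\to\pm\infty$ in Sec.~\ref{V} are taken after the weak-noise
limit. We have not treated fixed $\mu>\mc$.

\appendix

\section{Deterministic front}\label{A}

Write $W=y_-+V$. The differential equation in (\ref{W}) becomes
$-bV''+N(y_-+V)=b\,\delta(y)$. We solve its weak form in the reflexive space
of functions on the line with $\int|V'|^2<\infty$ and
$\int e^{2y}|V|^4<\infty$. On this space $\delta(y)$ is a bounded functional.
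The left side is continuous and, by (\ref{mono}), strictly monotone and
coercive. By the Browder-Minty theorem \cite{Lions} such an operator is a
bijection onto the dual space. Hence there is exactly one solution $V$.

For $y<0$ we have $|V|\le C(1+|y|)^{1/2}$, so
$|V''|\le Ce^{2y}(1+|y|)^3$. As $V'$ is square integrable it vanishes at
$-\infty$. Thus $V$ has a limit $\beta$, and $|V-\beta|+|V'|\le Ce^y$.

For $y_0\ge0$, multiply $bW''=N(W)$ by $\chi^4W^*$, where $\chi$ is a smooth
bump of fixed shape centered at $y_0$. Taking the real part and using Young's
inequality twice gives
\begin{equation}
\int\chi^4\left(|W'|^2+e^{2y}|W|^4\right)dy\le
C\int\chi'^4e^{-2y}dy\le Ce^{-2y_0}.
\end{equation}
Hence $|W(y_0)|\le Ce^{-y_0}$. The equation gives the same bound for $W''$,
and then it follows for $W'$. Altogether $V$ and $W'$ are bounded, and for
all $y$
\begin{equation}
|W|+|W'|\le C\min(e^{-y},1+y_-),\quad
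|W+y-\beta|+|W'+1|\le Ce^y,\quad |W''|\le Ce^{-|y|}.
\end{equation}

Now use $V_s=s[V(y+\rho)+(y+\rho)_--y_-]$ and $|s\dot\rho|\le|\dot s|$. We
obtain
\begin{subequations}\label{Vb}
\begin{gather}
|V_s|\le C|s|(1+|\rho|),\qquad|\partial_tV_s|\le C|\dot s|(1+|\rho|)
\qquad\mbox{for all }y,\\
|V_s-s(\beta-\rho)|+|V_s'|+|W_s''|\le C|s|e^{\rho}e^{y}
\qquad\mbox{for }y<0,\\
|V_s|=|W_s|\le Ce^{-y}\quad\mbox{for }y>0,\qquad
\int_0^\infty|\partial_tV_s|\,dy\le C|\dot s|(1+|\rho|)^2 .
\end{gather}
\end{subequations}
The cutoff in $\rho$ acts only when $|s|<1/L$. We have
$N(W_s)=|s|^2e^{-2\rho}\,bW_s''$ and $|s|\,|\rho-\ln|s||\le1/L$. Therefore
\begin{equation}
[N(W_s)-bW_s'']\le C/L,\qquad|W_s-e^{-y}\mathcal F(y;s)|\le C/L .
\label{reg}
\end{equation}

\section{Green functions}\label{B}

\subsection{Damped half line}

For a separation $d$ and a time lag $t'$, the free kernel of the equation for
$\zeta$ is $(4\pi bt')^{-1/2}\exp[-d^2/(4bt')+(b\eta-M)t']$. Because
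$d^2/(8|b|^2t')+2|b|^2t'\ge|d|$, its modulus is at most
\begin{equation}
Ct'^{-1/2}e^{-d^2/(8|b|^2t')}e^{-|d|-t'} .
\end{equation}
The Dirichlet kernel, a difference of two such terms, obeys the same bound
with $d=x-x'$. After multiplication by $e^{-x'}$, its square integral norm in
$x'$ is at most $Ct'^{-1/4}e^{-x-t'}$. The kernel that propagates the inlet
value is $x/t'$ times the free kernel at $d=x$. Its integral with weight
$1+t'$ is at most $Ce^{-x}$. Collecting all noises, in the rotating frame,
into one vector $\mathcal B$ and using (\ref{inlet}), we get
\begin{equation}
\zeta=\nu\int_0^\infty J(x,t')\cdot d\mathcal B(t-t'),\qquad
\int(1+t')|J|\,dt'+\Big(\int|J|^2dt'\Big)^{1/2}\le Ce^{-x}.
\label{J}
\end{equation}
In particular $\zeta\prec\nu e^{-x}$, since $\zeta$ is Gaussian.

At zero frequency $b\zeta''+(b\eta-M)\zeta+e^{L-x}\tilde f=0$. Multiplying by
$x$ and integrating gives
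\begin{equation}
\int_0^\infty xh\,dx=\frac{M\,e^L}{M-b\eta}
\left[b\tilde A(0)+\int_0^\infty xe^{-x}\tilde f\,dx\right].
\end{equation}
The two terms in the bracket are independent and have spectral densities
$|b|^2D(\omega_*)$ and $F/4$. As $\eta\to0$ and $D/\varepsilon^2$ is
continuous, this proves (\ref{zero}).

\subsection{Finite interval}

The Green function of (\ref{zeq}) is $L^{-1}H(x/L,x'/L,t'/L^2)$ with
\begin{equation}
H(X,X',\tau)=2\sum_{n\ge1}
e^{-[b(n^2\pi^2-\eta L^2)+\Gamma L^2\delta_{n1}]\tau}
\sin n\pi X\,\sin n\pi X' .
\end{equation}
For $\tau\ge1$ the series and all its derivatives decay like $e^{-c\tau}$.
For $\tau\le1$ it is a sum of Gaussian images, plus a smooth correction from
$\Gamma$ that vanishes at $\tau=0$. Thus $|H|\le C\tau^{-1/2}e^{-c\tau}$. For
$X\ge X_0$ and $X'\le X_0/2$ it is smooth up to $\tau=0$, and it vanishes at
$\tau=0$ and at $X'=0$. In this range, therefore,
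\begin{equation}
|\partial_X^m\partial_\tau^nH|\le CX'e^{-c\tau}.
\label{H}
\end{equation}

For any deterministic kernel $\varphi$, Eq.~(\ref{J}) and Young's convolution
inequality give
\begin{equation}
\iint\varphi(x',t')\,h(x',t-t')\,dx'dt'\prec
\nu\int e^{-x'}\min_{i=1,2}\Big(\int|\varphi|^idt'\Big)^{1/i}dx' .
\end{equation}
The first bound in (\ref{zbounds}) follows with $i=1$. The other two follow
with $i=2$, from the $n=1$ term and from (\ref{H}). For $z$ itself the bound
extends from $n\le1$, which is all that we use, to larger $n$ in the same
way, since all time derivatives of the image sum vanish at $\tau=0$. One
integration by parts in $\tau$ shows that the time Fourier transforms of $H$
and $\partial_XH$ are at most $CX'/(1+|\Omega|)$ in the range of (\ref{H}).
This is the spectral bound used in Sec.~\ref{IVA}.

\section{Residual}\label{C}

The continuation of $z$ by zero adds $s_0\delta(y)$ to $z''$, and
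$V_s''=W_s''-s\,\delta(y)$. With (\ref{phipsi}) and (\ref{zeq}) we find
exactly $R=R_1+\dots+R_5$, where
\begin{subequations}
\begin{eqnarray}
R_1&=&\left\{\dot{\bar a}-\Gamma z_1-b(\eta-k^2)\bar a-bV_s/T_L\right\}\phi,\\
R_2&=&b\left\{s-\bar a-s_0+V_s(0)/L\right\}\delta(y),\\
R_3&=&\psi\,\partial_tV_s-b(\eta-k^2)\psi V_s-2b\psi'V_s'
-bk^2V_s1_{y>0},\\
R_4&=&\{N(\bar p+\zeta)-N(W_s)\}+\{N(W_s)-bW_s''\}+b(1-\psi)W_s'',\\
R_5&=&-h\,1_{x>\sqrt L}.
\end{eqnarray}
\end{subequations}
Equations (\ref{cases}), (\ref{zbounds}) and (\ref{abar}) give
\begin{equation}
\begin{array}{lllll}
\mbox{case I:}& s\prec1,\quad&\dot s\prec L^{-2},&\eta-k^2=O(L^{-2});&\\
\mbox{case II:}\quad& s\prec1,&\dot s\prec L^{-5/2},\quad&
\eta-k^2=O(L^{-3}),\quad& s_0\prec L^{-1/2}.
\end{array}
\end{equation}
In both cases $\rho\prec1$ and $e^\rho\prec1$. By (\ref{Vb}), $V_s\prec1$ and
$\|\psi V_s\|\prec L^{1/2}$. We also use $\phi\le y_-$, $|\psi|\le1$ and
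$|\psi'|\le C/L$.

{\em $R_1$.} In case I, $R_1=-bV_s\phi/T_L$, so
$[R_1]\prec L^{-3}L^{5/2}$. In case II, Eq.~(\ref{abar}) gives
$R_1=b\{s(\beta-\ln|s|)-V_s\}\phi/T_L$. The brace is $\prec L^{-1}+e^y$ by
(\ref{Vb}), so $[R_1]\prec L^{-1}$.

{\em $R_2$.} In case I the weight is $bV_s(0)/L\prec L^{-1}$. In case II it
is $b\{V_s(0)/L-s_0\}\prec L^{-1/2}$.

{\em $R_3$.} The first two terms contribute
$\prec(|\dot s|+|\eta-k^2|)L^{1+\alpha}\prec L^{-1/2}$ in both cases. The
last two contribute $\prec L^{-1}$, by (\ref{Vb}).

{\em $R_4$.} For $-L/2\le y\le0$,
\begin{equation}
\bar p-W_s=(z+\bar a\phi-s\,y_-)+(\psi-1)V_s .
\end{equation}
In case I, Taylor's formula and (\ref{zbounds}) give $z-s_0y_-\prec y^2/L$.
In case II, $z\prec L^{-1/2}|y|$ and $|\phi-y_-|\le Cy^2/L$. Moreover
$|\psi-1|\le C|y|/L$. For $y>0$ we have $\bar p=W_s$. Together with
$\zeta\prec\nu e^{-x}$ this proves the second bound in (\ref{res}). Now use
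\begin{equation}
|N(u_1)-N(u_2)|\le Ce^{2y}(|u_1|^2+|u_2|^2)|u_1-u_2| .
\end{equation}
For $-L/2\le y\le0$ the first brace of $R_4$ is
$\prec L^{-1/2}e^{2y}(1+y^2)^3$. For $y>0$ it is $\prec\nu e^{-L}e^{-y}$. For
$y<-L/2$ all amplitudes are bounded by powers of $L$, while $e^{2y}<e^{-L}$.
The second brace is covered by (\ref{reg}). The last term contributes
$\prec L^{-1}$, by (\ref{Vb}).

{\em $R_5$.} Here $[R_5]\prec L\nu e^{-\sqrt L}$.

Adding the five contributions proves (\ref{res}).

\section{Slow amplitude}\label{D}

In case II the mode $z_1$ decays at the rate $\gamma=\Gamma-b\lambda/T_L$.
Since $\nu^2=T_L$, Eq.~(\ref{J}) gives
\begin{equation}
\Gamma z_1(t)=T_L^{-1/2}\int_0^\infty\mathcal J(t')\cdot d\mathcal B(t-t'),
\end{equation}
where $\mathcal J$ is the time convolution of $\Gamma e^{-\gamma t'}$ with
$M\int_0^{\sqrt L}\phi J\,dx$. Therefore
\begin{equation}
\int|\mathcal J|\,dt'\le C,\qquad\int t'|\mathcal J|\,dt'\le CL^2,\qquad
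\Big|\int\mathcal J\,dt'\Big|\to1 .
\end{equation}
The last statement follows from (\ref{zero}) and $\Gamma/\gamma\to1$. The
driving term in (\ref{int}) is
\begin{equation}
\Xi(\tau)=T_L^{-1/2}\int_0^\infty dt'\,\mathcal J(t')\cdot
\left[\mathcal B(t_0+T_L\tau-t')-\mathcal B(t_0-t')\right].
\end{equation}
Omitting the lag $t'$ in $\mathcal B$ changes $\Xi$ in root mean square by at
most $T_L^{-1/2}\int\sqrt{2t'}\,|\mathcal J|\,dt'\le CL^{-1/2}$. What remains
is $|\int\mathcal J\,dt'|\,B(\tau)$, with $B$ a standard complex Wiener
process that depends only on the noise after $t_0$. The process $\Xi$ is
Gaussian and $\langle|\Xi(\tau)-\Xi(\tau')|^2\rangle\le C|\tau-\tau'|$. By
Kolmogorov's criterion, $\Xi-B\to0$ uniformly on bounded intervals in
probability. The estimate does not depend on $t_0$.

Next, $\Rl[a^*G(a)]=(\Lambda-\ln|a|)|a|^2$ and $|G(a)|\le C(1+|a|^{3/2})$.
Young's inequality then gives, for all complex $d$ and $o$,
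\begin{equation}
\Rl[d^*G(d+o)]+|d||o|\le-|d|^2+C(1+|o|^4).
\label{diss}
\end{equation}
Take $o(t)=\int_0^\infty e^{-t'/T_L}\,\Gamma z_1(t-t')\,dt'$. This is a
stationary Gaussian process with bounded variance. The difference
$d=\bar a-o$ obeys $dd/d\tau=G(d+o)+o$. By (\ref{diss}) and Gronwall's
inequality the moments of $\bar a$ are bounded uniformly in time, as claimed
in Sec.~\ref{IIIC}.

Finally, (\ref{diss}) with $o=\Xi$ bounds the solution of (\ref{int}) on
$[0,\tau_1]$ for any continuous path $\Xi$. On bounded sets
\begin{equation}
|G(a)-G(a')|\le C|a-a'|\left[1+\ln_+(1/|a-a'|)\right].
\end{equation}
The reciprocal of this modulus of continuity is not integrable at zero.
Osgood's lemma therefore shows that the solution is unique and depends
continuously, in the uniform norm, on its initial value and on $\Xi$.

\end{document}
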